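\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\us}{\underline{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\W}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Chaotic dynamics of inhibitory networks for the NNLIF model with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the inhibitory NNLIF model with synaptic delay are expected to approach either the stationary state or a single periodic orbit. We prove that this fails for strongly driven networks, which are chaotic. When a large external drive is balanced by inhibition, the network can follow any rhythm: the intervals between its bursts can be prescribed freely in a given range, for all times. This holds on a wide range of delays, starting at a fixed multiple of the critical delay of Brunel and Hakim. In a second scaling we reduce the equation, uniformly in time, to an explicit interval map. When this map is sufficiently expanding, infinitely many periodic solutions coexist, and for almost every initial position the limiting burst sizes have an absolutely continuous distribution.
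\end{abstract}

\noindent\textit{Keywords:} Integrate-and-Fire, Fokker--Planck equation, Delay, Chaos, Periodic solutions, Mathematical neuroscience\\
\textit{Mathematics Subject Classification.} 35Q84, 35Q92, 35B40, 35B10, 37E05

\tableofcontents

\section{Introduction}

\subsection{Context}

Which collective rhythms can delayed inhibition produce in a network of identical noisy neurons? We study this question for the nonlinear noisy leaky integrate-and-fire (NNLIF) model of Brunel and Hakim \cite{BH}, with constant diffusion:
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t u+\partial_v\big((bN(t-d)-v)u\big)-\partial_v^2u=\delta_{V_R}(v)N(t),\qquad v\le V_F,\\
&u(t,V_F)=0,\qquad N(t)=-\partial_vu(t,V_F).
\end{aligned}\right.
\end{equation}
Here $u(t,\cdot)$ is the probability density of the membrane potentials. A neuron spikes at the threshold $V_F$ and restarts from $V_R<V_F$. The firing rate $N$ acts back on the network after a delay $d$, with a strength $b$ that is negative for inhibition. Potentials are measured from the level at which the external drive alone would hold a neuron. Thus $V_F<0$ means that the drive is above threshold, as it is in the simulations of \cite{BH}. The mathematical theory of \eqref{eq:main} is surveyed in \cite{CR}.

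\noindent Without delay, inhibitory networks are now well understood. The stationary state is unique \cite{CCP} and solutions are global \cite{CGGS}. Convergence to the stationary state was proved for small $|b|$ in \cite{CPSS}, and recently for every $b<0$ in \cite{Bh}.

\noindent With a delay, solutions are still global \cite{CRSS}, but the stationary state $\overline N$ may be unstable. Brunel and Hakim found formally that, for small $d$, a Hopf bifurcation occurs when
\begin{equation}\label{eq:BH}
b^2\,\overline N^2d=3\pi/4 .
\end{equation}
A rigorous criterion for linear instability is given in \cite{CCR1}. In \cite{IRSS}, periodic solutions are constructed for a delay equation which formally describes a Gaussian wave under strong inhibition. For large delays, \cite{CCR2} proposed to describe the dynamics by a sequence of pseudo-equilibria, and Rieutord and Salort \cite{RS} justified this on any finite number of delay intervals when $0<V_R<V_F$. That sequence is generated by a decreasing map, so it tends to a fixed point or to a $2$-cycle.

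\noindent These works point to one picture, formulated in \cite[Section 1]{CCR1}: for $b<0$, solutions should converge to the stationary state when it is stable, and to a unique periodic orbit when it is not. Irregular collective motion has been observed numerically in other inhibitory models, with heterogeneous or quadratic neurons \cite{LP,PM}. To our knowledge nothing of this kind has been proved for \eqref{eq:main}. We show here that the expected picture is false for networks with a strong external drive.

\subsection{Main results and strategy}

Throughout the paper $b<0$ and $V_F<0$. Initial value problems are taken with $N=0$ on $[-d,0]$. We set
\begin{equation}\label{eq:par}
\begin{gathered}
g=-b,\qquad \mu=-V_F,\qquad L=V_F-V_R,\\
\delta=\mu d,\qquad \Lambda=\mu^2d,\qquad \kappa=\sqrt{2\log\Lambda},\qquad \tau=\delta^2/\kappa^2 .
\end{gathered}
\end{equation}
The large parameter is $\Lambda$. When inhibition balances the drive we have $g\overline N\approx\mu$, so by \eqref{eq:BH} $\Lambda$ is, up to a constant, the ratio of the delay to the critical delay.

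A short burst of $m$ spikes per neuron pushes the population a distance $gm$ below the threshold. It comes back after a time $T$ such that $gm/\mu=e^T-1$. This leads to the following notion.

\begin{definition}[Rhythm]\label{def:rhythm}
A solution of \eqref{eq:main} follows the rhythm $(T_n)$ with tolerance $\theta$ if there are times $t_n$, increasing to $+\infty$, such that for every $n$
\begin{equation}\label{eq:rhythm}
\begin{gathered}
|t_{n+1}-t_n-T_n|\le\theta,\qquad
\frac g\mu\int_{t_n}^{t_{n+1}-7d}N(t)\,dt\le\theta,\\
\Big|\frac g\mu\int_{t_{n+1}-7d}^{t_{n+1}}N(t)\,dt-(e^{T_{n+1}}-1)\Big|\le\theta .
\end{gathered}
\end{equation}
Here $n\ge0$ and $t_0=0$ for an initial value problem, and $n\in\Z$ for a solution defined for all $t\in\R$.
\end{definition}

Our first result concerns the balanced scaling \cite{VS}, in which drive and inhibition are large and proportional. Let $\rho(y)=|y|e^{-y^2/2}\mathbf 1_{y<0}$.

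\begin{theorem}[Every rhythm occurs]\label{th:rhythm}
Let $L,\alpha>0$ and $\varepsilon\in(0,1)$. There exist $A$ and $\Lambda_0$ with the following property. Assume
\begin{equation}\label{eq:window}
V_F=\alpha b<0,\qquad V_R=V_F-L,\qquad \frac{\Lambda_0}{V_F^2}\le d\le\frac1{\Lambda_0|V_F|},
\end{equation}
and set $\overline T=A\tau$. Then for every sequence $(T_n)_{n\ge0}$ in $[\varepsilon\overline T,\overline T]$ there is $v_0<V_F$ such that the solution of \eqref{eq:main} with initial density $\rho(v-v_0)$ follows the rhythm $(T_n)$ with tolerance $\varepsilon^2\overline T$.
\end{theorem}

The parameters are fixed before the sequence is chosen, and the conclusion holds for all times. The lower bound on $d$ has the same order as the critical delay \eqref{eq:BH}. Each burst involves only a small fraction of the neurons, so this is the sparsely synchronized regime for which the model was designed.

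\begin{corollary}[Aperiodic solutions]\label{cor:aper}
Under \eqref{eq:window} with $\Lambda_0$ large, there are solutions for which $t\mapsto\int_{t-7d}^tN$ is not asymptotic to any almost periodic function. In particular their firing rate approaches neither a constant, nor a periodic function, nor a quasi-periodic one.
\end{corollary}

The solutions of Theorem \ref{th:rhythm} are selected by shooting. In a second scaling, where the whole population takes part in the bursts, we also describe typical solutions. For $\beta,\gamma>0$ define the \emph{burst map}
\[
\Psi(z)=\lceil\gamma\sigma_\beta(z)\rceil-\gamma\sigma_\beta(z)\in[0,1),\qquad \sigma_\beta(z)=\sqrt{1-(1+\beta z)^{-2}},\qquad z\ge0 .
\]
The function $\sigma_\beta$ is increasing and concave. Hence $|\Psi'|\ge\gamma/\gamma^*$ on $(0,1]$, where
\[
\gamma^*=1/\sigma_\beta'(1)=(1+\beta)^2\sqrt{1+2/\beta}.
\]

\begin{theorem}[Reduction to the burst map]\label{th:map}
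Let $L,\beta,\gamma>0$ and $\varepsilon\in(0,\frac12)$. For large $\Lambda$, define the parameters by \eqref{eq:par} and
\begin{equation}\label{eq:scaling}
gd=\beta L,\qquad \gamma\delta=\kappa .
\end{equation}
There is $\Lambda_0$ such that the following holds for $\Lambda\ge\Lambda_0$.
\begin{enumerate}
\item Let $z_0\in[\varepsilon,1]$ and $v_0=(1+\beta z_0)V_F$. Let $u^0$ be any bounded continuous probability density that vanishes for $v\ge v_0+\sqrt\kappa$ and satisfies $\int|v-v_0|u^0\,dv\le\sqrt\kappa$. Then the solution follows a rhythm $T_n=\log(1+\beta z_n)$ with tolerance $\varepsilon$, where
\[
0<z_n\le1+\varepsilon,\qquad \operatorname{dist}\big(z_{n+1}-\Psi(z_n),\Z\big)\le\varepsilon\qquad\text{for all }n\ge0 .
\]
\item Assume $\gamma>\gamma^*$. For every orbit $(z_n)_{n\in\Z}$ of $\Psi$ contained in $[\varepsilon,1-\varepsilon]$, there is a solution defined for all $t\in\R$ that follows the rhythm $T_n=\log(1+\beta z_n)$ with tolerance $\varepsilon$. If the orbit is periodic, this solution can be chosen periodic in time.
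\end{enumerate}
\end{theorem}

\begin{corollary}[Periodic solutions and typical dynamics]\label{cor:map}
Consider the scaling \eqref{eq:scaling}.
\begin{enumerate}
\item If $\gamma\ge10\gamma^*$, then for each sufficiently large $\Lambda$ Equation \eqref{eq:main} has infinitely many periodic solutions, with unbounded minimal periods.
\item Let $u^0(v)=\rho(v-(1+\beta z_0)V_F)$. For all $z_0\in(0,1]$ outside a countable set, as $\Lambda\to\infty$,
\[
\frac g\mu N(t)\,dt\ \longrightarrow\ \sum_{n\ge1}\beta\,\Psi^n(z_0)\,\delta_{t_n}\quad\text{vaguely},\qquad t_n=\sum_{j=0}^{n-1}\log\big(1+\beta\Psi^j(z_0)\big).
\]
If $\gamma>\gamma^*$, then for almost every $z_0$ the sequence $(\Psi^n(z_0))$ is equidistributed with respect to an absolutely continuous probability measure.
\end{enumerate}
\end{corollary}

The thresholds in the proofs are locally uniform in $(L,\alpha)$ and in $(L,\beta,\gamma)$. Chaos therefore occurs on open sets of parameters $(V_R,V_F,b,d)$.

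One mechanism underlies both theorems. A burst leaves the density with a sharp right edge. During the silence of length $T$ that follows, the edge grows a Gaussian tail of variance $1-e^{-2T}$. Inhibition is so strong that the few neurons lying at the distance
\[
a=\kappa\sqrt{1-e^{-2T}}
\]
ahead of the edge suffice to trigger it. It arrives one delay later, when the threshold has already cut off a slice of width $\delta$. This slice is so light that the new silence is too short for the tail to grow back. The tail is thus removed slice by slice, until one slice reaches the bulk and causes the next large burst. The depth of that last cut is $-a$ modulo $\delta$, and this reduction modulo $\delta$ folds the dynamics.

The proof has three parts. We first describe one such train of bursts, with errors small compared with $\delta$. We then show that the shape of the edge does not deteriorate over infinitely many trains. This is the main difficulty in the balanced scaling, where the silences are too short for the density to relax. Finally, topological arguments turn these estimates into exact solutions.

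\medskip
\noindent Section \ref{sec:frame} recasts \eqref{eq:main} with a moving threshold. Section \ref{sec:train} analyses one train of bursts (Theorem \ref{th:train}), and Section \ref{sec:edge} gives the bounds near the edge (Theorem \ref{th:edge}). Theorem \ref{th:rhythm} is proved in Section \ref{sec:proof} and Theorem \ref{th:map} in Section \ref{sec:map}. We end with some open questions.

\section{The equation in a moving frame}\label{sec:frame}

We remove the inhibition from the drift by a translation, as in the Stefan formulation of \cite{CGGS}, and we follow single neurons, as in \cite{DIRT}.

A \emph{state} is a triple $\omega=(s_0,\nu,M)$. Here $s_0\in\R$, $\nu$ is a probability measure on $(-\infty,s_0)$, and $M$ is continuous and nondecreasing on $[-d,0]$ with $M(0)=0$. We use weak convergence for $\nu$ and uniform convergence for $M$. Let $Y_0$ have law $\nu$, let $W$ be an independent Brownian motion, and put $B_t=\sqrt2\int_0^te^r\,dW_r$. The evolution is
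\begin{align}
&Y_t=Y^0_t-L\int_0^te^{-(t-r)}\,dK_r,\qquad Y^0_t=e^{-t}(Y_0+B_t),\qquad M(t)=\E K_t,\label{eq:Y}\\
&s(t)=-\mu+(\mu+s_0)e^{-t}+g\int_{-d}^{t-d}e^{-(t-d-r)}\,dM(r),\label{eq:s}
\end{align}
where $K_t$ counts the spikes, that is, the times $r\le t$ at which $Y_{r-}=s(r)$. The potential $V_t=Y_t-s(t)+V_F$ satisfies
\[
dV_t=-V_t\,dt+b\,dM(t-d)+\sqrt2\,dW_t-L\,dK_t .
\]
Translating $s_0$ and $\nu$ by the same amount changes neither $V$ nor $K$. We call \emph{free trajectory} any function $e^{-t}(y+B_t)$. A neuron stays below the free trajectory issued from any of its earlier positions.

Let $D_t=\sup_{r\le t}(Y_r^0-s(r))$. Then $K_t\ge1$ if and only if $D_t\ge0$. If the spikes occur at $t^1<t^2<\cdots$, then $e^r(Y^0_r-s(r))=L\sum_{i\le k}e^{t^i}$ at $r=t^{k+1}$. Together with $Y^0_r-LK_r\le Y_r<s(r)$, this gives
\begin{gather}
D_t\le LK_t\le L+e^{t-t^1}D_t\qquad\text{if }K_t\ge1,\label{eq:count}\\
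LK_t\le L+\sup_{r\le t}B_r+\mu(e^t-1).\label{eq:crude}
\end{gather}

By a classical solution of \eqref{eq:main} we mean that $u$ and $N$ are continuous, the equation holds pointwise off $V_R$ after the initial time, and $\partial_vu$ jumps by $-N$ at $V_R$.

\begin{proposition}\label{prop:wp}
\begin{enumerate}
\item Every state generates a unique global solution of \eqref{eq:Y}--\eqref{eq:s}. The function $s$ depends continuously on $\omega$, locally uniformly in time, and the state at time $t$ is continuous in $(t,\omega)$.
\item There is $C_0=C_0(\mu,L,d)$ such that $M$ is $C_0$-Lipschitz on $[d,\infty)$, and $Y_t$ has a density bounded by $C_0$ for $t\ge2d$.
\item Suppose that the solution is defined for all $t\in\R$, or that it starts from $M=0$ and a bounded continuous density vanishing near $s_0$. Then the density of $V_t$ and $N=M'$ form a classical solution of \eqref{eq:main}.
\end{enumerate}
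\end{proposition}

\begin{proof}
1. Suppose that $s$ is known and continuous on $[0,t]$. For $0<r<t$, the supremum of $Y_0+B_{r'}-e^{r'}s(r')$ over $r'\in[r,t]$ is the sum of $B_r$ and an independent variable, so it has no atom. Hence $\P(D_t=0)\le\P(D_r\ge0)$, which tends to $0$ with $r$. It follows that the first spike time has no atom. Taking $t$ rational, it also follows that almost surely $Y^0$ exceeds $s$ immediately after reaching it. By the strong Markov property the same holds for each spike. With \eqref{eq:crude}, this shows that $M$ is continuous on $[0,t]$, and \eqref{eq:s} then defines $s$ on $[0,t+d]$. This gives existence and uniqueness.

Let $\omega_j\to\omega$, and couple the neurons so that they share $W$ and their initial positions converge almost surely. On any interval where $s_j\to s$ uniformly, the crossing property implies that the successive spike times converge almost surely. By \eqref{eq:crude}, $M_j\to M$ pointwise, hence uniformly by monotonicity. So $s_j\to s$ on an interval longer by $d$. The laws of the positions converge as well, since there is almost surely no spike at a given time.

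2. In the clock $\theta=e^{2t}-1$, the process $e^tY_t$ is a Brownian motion between spikes. By \eqref{eq:s}, its threshold $f(\theta)=e^ts(t)$ is such that $f(\theta)+\mu\theta/2$ is nondecreasing. We use the classical comparison with a line. The line of slope $-\mu/2$ through $(\theta,f(\theta))$ lies above $f$ before $\theta$ and below $f$ afterwards. So a path that first hits $f$ in $(\theta,\theta']$ also first hits the line in $(\theta,\theta']$. The hitting density of $f$ is therefore at most that of the line,
\[
x(2\pi\theta^3)^{-1/2}\exp\big(-(x-\mu\theta/2)^2/2\theta\big),
\]
where $x$ is at least the initial distance to $f$. For bounded $\theta$ this is at most $C/\theta$, and it is bounded if $x$ is bounded below.

Thus, on $[0,2d]$, the first spike has density at most $C/t$, and each later spike has conditional density at most $C$. Summing over the spikes gives $M'\le C(1/t+M(2d))$. By \eqref{eq:crude} and translation in time, $M$ is uniformly Lipschitz on $[d,\infty)$. Decomposing according to the last spike in $[t-d,t]$, we bound the density of $Y_t$ by $Cd^{-1/2}+C\int_{t-d}^t(t-r)^{-1/2}dM(r)$.

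3. In both cases the preceding argument shows that $M$, hence $s$, is locally Lipschitz. We use the following classical fact \cite{Ca,Lee}. For a locally H\"older boundary of exponent greater than $1/2$, the density $p$ of killed Brownian motion solves the Dirichlet problem, and the hitting time has a continuous density $n$, equal to the boundary flux of $p$. Return to the variables $(t,y)$ and decompose according to the last spike, as in \cite{LWZZ}. The density of $Y_t$ is
\[
\int p(t,\cdot\,|\,0,y)\,\nu(dy)+\int_0^tp(t,\cdot\,|\,r,s(r)-L)\,dM(r),
\]
and $M'(t)$ is given by the same formula with $n$ in place of $p$. By the bounds of part 2, $M'$ is continuous, so $s\in C^1$. The last integral is then a single layer potential with continuous density $N$, which gives the jump condition at the reset.
\end{proof}

\section{The train of bursts issued from a silent state}\label{sec:train}

We treat the two scalings together:
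\begin{itemize}
\item[(I)] $\mu=\alpha g$, with $L,\alpha$ fixed, $\Lambda\to\infty$ and $\delta\to0$. We set $\fm=\delta^2$.
\item[(II)] $gd=\beta L$ and $\gamma\delta=\kappa$, with $L,\beta,\gamma$ fixed and $\Lambda\to\infty$. We set $\fm=1$.
\end{itemize}
The number $\fm$ is the order of the mass within $\delta$ of the edge. We fix $\Theta\ge1$, then a small $\xi>0$, and put
\[
\eta=\xi\delta,\qquad h=\xi^3\tau,\qquad m_*=\mu h/g,\qquad \fe=\fm\Lambda^{-2}.
\]
Constants $C$ and $O(\cdot)$ may depend on $\Theta$ and on the fixed parameters, but not on $\xi$. The symbols $o(\cdot)$ and $\gg$ refer to the limit (I) or (II) with $\xi$ fixed. Every statement is meant for $\xi$ small enough and then far enough in that limit, uniformly in the state. In both scalings
\begin{equation}\label{eq:orders}
\delta\le C\kappa,\quad \tau\le C,\quad \mu\tau\le C\Lambda,\quad d=o(h),\quad \frac\delta g=\fm\Lambda^{-1+o(1)},\quad m_*=\fm\Lambda^{o(1)} .
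\end{equation}

\begin{definition}[Silent states]
Write $s_0=\mu(e^T-1)$. The state $(s_0,\nu,M)$ is silent if
\begin{itemize}
\item[\rm(S1)] $h/4\le T\le\Theta\tau$;
\item[\rm(S2)] $\nu((\eta,\infty))\le\fm\Lambda^{-4}$ and $g|M(-d)|\le\eta/2$;
\item[\rm(S3)] in scaling {\rm(II)}, $\int|y|\,\nu(dy)\le\sqrt\kappa$; in scaling {\rm(I)},
\begin{equation}\label{eq:S3}
\nu([-\eta,\infty))\ge\fm/\kappa,\qquad \int\min(1,e^{y/\delta})\,\nu(dy)\le\kappa\fm .
\end{equation}
\end{itemize}
\end{definition}

In scaling (II) we have $\nu([-\eta,\infty))\ge1/2$, so \eqref{eq:S3} holds there too. Since $m_*=\alpha\xi^3\tau$ in (I) and $m_*=\xi^3\delta/(\beta L\gamma^2)$ in (II), we have in both cases
\begin{equation}\label{eq:Pi}
\Pi:=\max(1,\eta/L)\,\nu([-\eta,\infty))\ge9m_* .
\end{equation}
For a silent state we write
\[
\sigma=\sqrt{1-e^{-2T}},\qquad a=\kappa\sigma\le\sqrt{2\Theta}\,\delta,\qquad \us(t)=\min_{[0,t]}s .
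\]

\begin{theorem}[Train of bursts]\label{th:train}
Let $\omega$ be silent. There are an integer $1\le k_*\le C$ and times $r_1<\dots<r_{k_*}$ in $[T-h/8,T+2h]$ such that the cuts $x_k=\us(r_k+2d)$ and the masses $m_k=M(r_k+2d)-M(r_k)$ satisfy the following, for $1\le k\le k_*$.
\begin{enumerate}
\item We have
\[
\begin{gathered}
|x_k-a+k\delta|\le C\eta,\qquad x_k\ge-\delta-C\eta,\\
\us(r_k)\ge x_k+\delta-C\eta,\qquad M(r_k)\le2m_*,
\end{gathered}
\]
and $k_*$ is the first index with $M(r_k+2d)\ge m_*$.
\item If $x_k\ge3\eta$ then $M(r_k+2d)=o(m_*)$. If $x_k\le-3\eta$ then $M(r_k+2d)\ge\Pi/3$.
\item The time $t'$ defined by
\begin{equation}\label{eq:return}
\int_0^{t'}\big(a-(k-\tfrac12)\delta-\us(t)\big)_+dt=2\delta d
\end{equation}
lies in $[r_k+3d,r_k+7d]$. We have $\us(t')=x_k$ and $M(t')-M(r_k+2d)\le\fe$. Let $\mathcal P_k\omega$ be the state at time $t'$, translated by $-x_k$. It satisfies {\rm(S2)}, and its parameter $T'$ satisfies
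\begin{equation}\label{eq:Tprime}
e^{T'}-1=(1+O(d))\,\frac g\mu\,m_k+O(d).
\end{equation}
The map $\mathcal P_k$ is continuous on the set of silent states with $k_*\ge k$.
\item If $T'\le\Theta\tau$, then \eqref{eq:rhythm} holds with $(t_n,t_{n+1},T_n,T_{n+1})=(0,t',T,T')$, $N\,dt=dM$ and $\theta=3h$.
\end{enumerate}
\end{theorem}

The proof has three steps. We show that the relevant neurons hardly move during the window $\W=[T-h/8,T+3h]$. We deduce bounds on $M$ in terms of the path of the threshold. We then follow the threshold from one burst to the next.

\subsection{Localization of the neurons}

Let $B^*=\sup_{t\le T+3h}|B_t|$. A neuron is \emph{active} if $Y^0_t\ge-3\delta$ for some $t\le T+3h$; we denote this event by $\mathcal A$. Given $Y_0=y$, it requires $B^*\ge-y-C\delta$. Since $B_{T+3h}$ has variance at most $C\tau\le\delta^2$, we get
\[
\P(\mathcal A\,|\,Y_0=y)\le C\min(1,e^{4y/\delta}).
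\]
By \eqref{eq:crude} and \eqref{eq:orders}, $\E[(1+K_{T+3h})^2\,|\,Y_0]\le C\Lambda^2$. We apply H\"older's inequality conditionally on $Y_0$, and then \eqref{eq:S3}. For every event $\mathcal B$ that depends only on $W$, this gives
\begin{equation}\label{eq:holder}
\P(\mathcal A)\le C\kappa\fm,\qquad \E[1+K_{T+3h};\mathcal A\cap\mathcal B]\le C\Lambda\kappa\fm\,\P(\mathcal B)^{1/4}.
\end{equation}

Let $\mathcal B_0$ be the event that $B^*>C_1\delta$ or that $B$ oscillates by more than $\eta/8$ on $\W$. We have $\delta^2/\tau=\kappa^2$ and $\eta^2/h=\kappa^2/\xi$. So $\P(\mathcal B_0)\le\Lambda^{-20}$ for a large constant $C_1$ and small $\xi$. A neuron is \emph{exceptional} on the event $\mathcal E=\{Y_0>\eta\}\cup(\mathcal A\cap\mathcal B_0)$. By (S2) and \eqref{eq:holder},
\begin{equation}\label{eq:exc}
\E[1+K_{T+3h};\mathcal E]\le\fe,\qquad\text{and }\ \fe=o(\delta/g).
\end{equation}
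A neuron is \emph{regular} if it is active and not exceptional. It then has two properties.
\begin{itemize}
\item[(R1)] $Y_t\le Y^0_t\le(C_1+1)\delta$ for $t\le T+3h$. In particular it does not spike before $\W$, where $s\ge\mu h/8\gg\delta$.
\item[(R2)] During $\W$, none of its free trajectories crosses, in either direction, an interval of length $\eta/4$ contained in $[-3\delta,a+\delta]$.
\end{itemize}
For (R2), note that from such a level the drift contributes at most $Ch\delta<\eta/8$, and the noise at most $\eta/8$.

We call a time $t$ \emph{admissible} if $t\le T+3h$ and $\us(t)\ge-2\delta$. Inactive neurons do not spike up to an admissible time.

\subsection{Bounds on the number of spikes}

Let $X=e^{-T}(\min(Y_0,\eta)+B_T)$ and $G(y)=\P(X\ge y)$. We have $X\le Y^0_T$, with equality for non-exceptional neurons. The law of $X$ is a mixture of Gaussians of variance $\sigma^2$ with centers at most $\eta$. The standard Gaussian tail $H$ satisfies $H(x+r)\le e^{-r^2/2}H(x)$ for $x,r\ge0$. Therefore
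\begin{gather}
G(y+r)\le e^{-r^2/2\sigma^2}G(y)\qquad(y\ge\eta,\ r\ge0),\label{eq:steep}\\
G(y)\ge\nu([-\eta,\infty))\,H\big((y+\eta)/\sigma\big)\qquad(y\in\R).\label{eq:Glow}
\end{gather}
Moreover $G(\eta)\le\P(\mathcal A)\le C\kappa\fm$, $e^{-a^2/2\sigma^2}=\Lambda^{-1}$ and $\eta/\sigma\ge\xi\kappa/\sqrt{2\Theta}$. A shift by $\eta$ thus gains a positive power of $\Lambda$, and \eqref{eq:orders} and \eqref{eq:S3} yield
\begin{equation}\label{eq:G}
\kappa G(2\eta)=o(m_*),\qquad \kappa G(a+2\eta)=o(\delta/g),\qquad G(a-2\eta)\gg\delta/g .
\end{equation}

\begin{proposition}\label{prop:count}
Let $t\le t_1\le t_2$ be admissible times.
\begin{itemize}
\item[\rm(a)] If $\us(t)\ge3\eta$ then $M(t)=o(m_*)$. If $\us(t)\ge a+3\eta$ then $gM(t)=o(\delta)$.
\item[\rm(b)] If $t\in\W$, $s(t)\le a+3\eta$ and $s\ge s(t)+\eta$ on $[t_1,t_2]$, then $M(t_2)-M(t_1)\le\fe$.
\item[\rm(c)] If $\us(t)\le-3\eta$ then $M(t)\ge\Pi/3$.
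\item[\rm(d)] Let $y\le a+3\eta$. If $M(t)\le2m_*$, $\us(t)\ge y$ and $\us(t_1)\le y-10\eta$, then $g(M(t_1)-M(t))\ge20\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose $\us(t)\ge y$, with $y=3\eta$ or $y=a+3\eta$. A regular neuron that has spiked has $X\ge y-\eta$, by (R2). It has spiked at most $C\kappa$ times, by \eqref{eq:count} and (R1). So $M(t)\le C\kappa G(y-\eta)+\fe$, and we apply \eqref{eq:G}.

(b) Every neuron is below $s(t)$ at time $t$. By (R2), a regular one stays below $s(t)+\eta$. Only exceptional neurons can spike in $[t_1,t_2]$.

(c) A non-exceptional neuron with $X\ge-\eta$ is regular and satisfies $Y^0\ge-2\eta$ on $\W$. So $D_t\ge\eta$ and $K_t\ge\max(1,\eta/L)$. By \eqref{eq:Glow}, these neurons have mass at least $\frac12\nu([-\eta,\infty))-\fe\ge\frac13\nu([-\eta,\infty))$.

(d) If $y<7\eta$, then (c) and \eqref{eq:Pi} give $M(t_1)-M(t)\ge m_*\gg\delta/g$. Let $y\ge7\eta$. A non-exceptional neuron with $y-6\eta\le X<y-5\eta$ satisfies $y-7\eta<Y^0<y$ on $\W$. Its first spike therefore lies in $(t,t_1]$. By \eqref{eq:steep}, these neurons have mass at least
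\[
G(y-6\eta)-G(y-5\eta)-\fe\ge G(y-5\eta)-\fe\ge G(a-2\eta)-\fe\gg\delta/g.\qedhere
\]
\end{proof}

\subsection{Induction over the bursts}

\begin{proof}[Proof of Theorem \ref{th:train}]
Put $x_0=a+3\eta$. We construct times $r_k\in[T-h/8,T+2h]$ such that
\begin{equation}\label{eq:Hk}
\begin{gathered}
s(r_k)=x_{k-1}+\eta,\qquad \us(r_k)\ge x_{k-1},\qquad -3\eta\le x_{k-1}\le a+3\eta,\\
g\big(M(r_k)-M(r_k-d)\big)\le\eta,\qquad M(r_k)\le2m_* .
\end{gathered}
\end{equation}
We shall use the following consequence of \eqref{eq:s} and (S2):
\begin{equation}\label{eq:back}
M(T+2h)\le m_*+\fe\quad\Longrightarrow\quad s(T+2h)\le\mu(e^{-2h}-1)+\mu h+\eta<-2\delta .
\end{equation}

\noindent\underline{Initialization.} Let $r_1$ be the first time at which $s=x_0+\eta$. Clearly $r_1\ge T-h/8>d$. By Proposition \ref{prop:count}(a), $gM=o(\delta)$ up to $\min(r_1,T+2h)$. So \eqref{eq:back} forces $r_1\le T+2h$, and \eqref{eq:Hk} holds for $k=1$.

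\medskip\noindent\underline{One burst.} Assume \eqref{eq:Hk}. For $t\in[r_k,r_k+8d]$, Equation \eqref{eq:s} gives
\begin{equation}\label{eq:local}
s(t)=x_{k-1}+\eta-\mu(t-r_k)+(1+O(d))\,g\big(M(t-d)-M(r_k-d)\big)+O(\delta d).
\end{equation}
Hence $s(t)\ge x_{k-1}-\mu(t-r_k)$ on this interval, and $s(t)\le x_{k-1}+3\eta-\mu(t-r_k)$ for $t\le r_k+d$. In particular $s(r_k+13\xi d)\le x_{k-1}-10\eta$. By Proposition \ref{prop:count}(d),
\[
g\big(M(r_k+13\xi d)-M(r_k)\big)\ge20\delta .
\]
These spikes act one delay later, and \eqref{eq:local} gives
\begin{equation}\label{eq:kick}
s\ge x_{k-1}+10\delta\quad\text{on }[r_k+d+13\xi d,\ r_k+8d].
\end{equation}
So $x_k=s(\hat r_k)$ for some $\hat r_k\in[r_k,r_k+2d]$, the time $r_k+8d$ is admissible, and
\begin{equation}\label{eq:step}
|x_k-x_{k-1}+\delta|\le13\eta .
\end{equation}

\noindent\underline{The next burst.} If $M(r_k+2d)\ge m_*$ we stop and set $k_*=k$. Otherwise $x_k>-3\eta$, by Proposition \ref{prop:count}(c). Let $r_{k+1}$ be the first time after $r_k+8d$ at which $s=x_k+\eta$. By Proposition \ref{prop:count}(b) with $t=\hat r_k$, the function $M$ increases by at most $\fe$ between $r_k+2d$ and $\min(r_{k+1},T+3h)$. So \eqref{eq:back} forces $r_{k+1}\le T+2h$, and \eqref{eq:Hk} holds for $k+1$.

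Since $x_0\le C\delta$, \eqref{eq:step} shows that the construction stops after at most $C$ steps. Part 1 follows from \eqref{eq:Hk} and \eqref{eq:step}. Part 2 is Proposition \ref{prop:count}(a) and (c).

\medskip\noindent\underline{The return map.} By part 1 and \eqref{eq:kick}, the integrand in \eqref{eq:return} vanishes before $r_k$. It is at most $0.6\,\delta$ up to $r_k+7d$, and it exceeds $0.4\,\delta$ after $r_k+2d$. This locates $t'$, and $\us(t')=x_k$. The integral is strictly increasing at $t'$, so Proposition \ref{prop:wp} shows that $t'$, $x_k$ and $\mathcal P_k\omega$ are continuous in $\omega$.

Proposition \ref{prop:count}(b) gives $M(t')-M(r_k+2d)\le\fe$. This implies the second half of (S2), and \eqref{eq:Tprime} follows from \eqref{eq:local}. A neuron with $Y_{t'}>x_k+\eta$ is active, and it was below $x_k$ at time $\hat r_k$. This requires $B_{t'}-B_{\hat r_k}\ge\eta/2$, an event of probability at most $\exp(-\eta^2/Cd)=\exp(-\xi^2\Lambda/C)$. The first half of (S2) now follows from \eqref{eq:holder}.

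Finally $0\le t'-7d\le r_k$, $gM(r_k)/\mu\le2h$ and $d+g\fe/\mu=o(h)$. With \eqref{eq:Tprime}, this gives part 4.
\end{proof}

\section{Uniform bounds on the mass near the edge}\label{sec:edge}

To iterate Theorem \ref{th:train} we must recover (S3). In scaling (I) we deduce it from the whole past of the solution. The state $(\mu(e^T-1),\rho,0)$ is silent whenever (S1) holds, because $\int_{-\eta}^0\rho\sim\eta^2/2$ and $\int e^{y/\delta}\rho\le\delta^2$.

\begin{theorem}\label{th:edge}
Consider scaling {\rm(I)}. Let $\omega_0=(s_0,\rho,0)$, and let $\omega_{i+1}=\mathcal P_{k_i}\omega_i$ for $0\le i\le n$, where $\omega_0,\dots,\omega_n$ are silent and $k_i\le k_*(\omega_i)$. Assume that the parameters $T$ of $\omega_0,\dots,\omega_{n+1}$ all lie in $[\tau,\Theta\tau]$. Then $\omega_{n+1}$ is silent. The required size of $\Lambda$ and of $1/\delta$ does not depend on $n$.
\end{theorem}

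Let $0=t_0<\dots<t_{n+1}$ be the corresponding times. By Theorem \ref{th:train}, each cycle $[t_i,t_{i+1}]$ has length in $[\tau/2,2\Theta\tau]$. It contains at most $C\tau$ spikes per neuron, and its last burst has mass at least $\alpha\tau/2$. Hence
\begin{equation}\label{eq:Mlin}
M(t)-M(t-r)\le C(r+\tau),\qquad 0\le r\le t\le t_{n+1}.
\end{equation}
Unless we say otherwise, we work on $[0,t_{n+1}]$ in the frame of $\omega_0$, without translations. We write $U(t,\cdot)$ for the density of $Y_t$, and $F(t,y)=\P(Y_t\ge y)$.

\subsection{Upper bound by third differences}

\begin{proposition}\label{prop:upper}
For $t\le t_{n+1}$, $y\in\R$ and $\ell\ge\sqrt\tau$, we have $F(t,y-\ell)\le4F(t,y)+C\ell^2$.
\end{proposition}

\begin{proof}
Let $H_\theta(x,y)=H\big((y-e^{-\theta}x)/\sqrt{1-e^{-2\theta}}\big)$. The process $r\mapsto H_{t-r}(Y_r,y)$ is a martingale between spikes. Therefore
\[
F(t,y)=\P(Y^0_t\ge y)-\int_0^t\big[H_{t-r}(s(r),y)-H_{t-r}(s(r)-L,y)\big]\,dM(r).
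\]
We take the third finite difference in $y$, with step $\ell$. Since $\rho$ is Lipschitz, the first term has a second derivative bounded uniformly in $t$, and it contributes at most $C\ell^2$.

Put $\theta=t-r$. The bracket lies in $[0,1]$. Its third derivative is at most $C\theta^{-3/2}$ for $\theta\le1$, and at most $Ce^{-\theta}$ for $\theta\ge1$. So its third difference is at most $C\min(1,\ell^3\theta^{-3/2})$. Splitting the integral at $\theta=4^j\ell^2$ and using \eqref{eq:Mlin}, we obtain
\[
\big|F(t,y-\ell)-3F(t,y)+3F(t,y+\ell)-F(t,y+2\ell)\big|\le C\ell^2\sum_{j\ge0}4^j8^{-j}.
\]
The result follows, since $F(t,\cdot)$ is nonnegative and nonincreasing.
\end{proof}

\subsection{Lower bound by the maximum principle}

Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi(r)=r$ near $0$, $\phi'>0$ on $[0,L/2)$, and $\phi=1$ on $[L/2,\infty)$.

\begin{proposition}\label{prop:lower}
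There is $c>0$, independent of $n$, $\Lambda$ and $\delta$, with the following property. If $t\le t_{n+1}$, $F(t,y)\ge m_*$, $\ell\ge0$ and $y-\ell\ge s(t)-1$, then $F(t,y-\ell)\ge c\int_0^\ell\phi$.
\end{proposition}

\begin{proof}
We compare $U=-\partial_yF$ with a function of $F$, in the manner of the gradient bounds of Modica \cite{Mo}. A small corrector $q(t)$ averages the firing rate over the bursts. By Proposition \ref{prop:wp} the solution is classical. By the strong maximum principle and Hopf's lemma, $U>0$ below the threshold and $N>0$, for $t>0$. Below the threshold and off the curve $y=s(t)-L$,
\begin{equation}\label{eq:UF}
U_t-U_{yy}-yU_y=U,\qquad F_t-F_{yy}-yF_y=-N\mathbf 1_{y>s(t)-L}.
\end{equation}

\noindent\underline{A bound in the bulk.} By \eqref{eq:Y} and \eqref{eq:Mlin}, $\E|Y_t|\le C_2$. Hence $s(t)\ge\E Y_t\ge-C_2$. Let $y_0=-C_2-1$. We have $\P(Y_t\le y_0)\ge\P(Y^0_t\le y_0)$, which is bounded below uniformly in $t$. By Markov's inequality, so is $\P(-C_3\le Y_t\le y_0)$ for some constant $C_3$.

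A neuron that stays below $-C_2$ does not spike. So $U$ dominates the density of the Ornstein--Uhlenbeck process killed at $-C_2$. We start that process at time $t-1$ if $t\ge1$, and from $\rho$ if $t\le1$. This gives a constant $c_0>0$ such that
\begin{equation}\label{eq:bulk}
U(t,y_0)\ge c_0\qquad\text{for }0\le t\le t_{n+1}.
\end{equation}

\noindent\underline{The corrector.} Let $\chi(t)\in[0,1]$ be a continuous function of $F(t,s(t)-L/4)$, equal to $0$ when this quantity is at most $m_*$, and to $1$ when it is at least $2m_*$.

Consider one cycle, in the frame of its initial state $\omega_i$. By (R1), regular neurons spike only at times $t\in\W$ with $s(t)\le(C_1+1)\delta$. At such a time $s(t)-L/4\le-2\eta$, and by (R2) and \eqref{eq:Glow}
\[
\P(Y_t\ge-2\eta)\ge G(-\eta)-M(t)-\fe\ge\kappa\tau/2-C\tau\ge2m_* .
\]
So $\chi=1$ at these times, and $\int_{t_i}^{t_{i+1}}\chi N\ge\alpha\tau/2-\fe\ge2m_*$.

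Put $c_1=\alpha\xi^3/(8\Theta)$, and define $q$ by
\[
q'=c_1-\chi N\,q/m_*,\qquad q(0)=m_*/2 .
\]
The source $c_1$ adds at most $m_*/4$ per cycle, and $q(t_{i+1})\le e^{-2}q(t_i)+m_*/4$. By induction $q(t_i)\le m_*/2$. Consequently
\begin{equation}\label{eq:q}
0<q<m_*,\qquad N+q'\ge c_1,\qquad q'=c_1\ \text{ when }\chi=0 .
\end{equation}

\noindent\underline{The barrier.} Define the nondecreasing function $\psi$ on $[0,\infty)$ by $\psi\big(c\int_0^r\phi\big)=c\phi(r)$. Then $\psi(Z)\le\min(c,C\sqrt{cZ})$, and for $r>0$
\begin{equation}\label{eq:psi}
\psi+\psi^2\psi''+c_1\psi'=c(\phi+\phi'')+(c_1-c\phi')\frac{\phi'}\phi>0
\end{equation}
if $c$ is small. Indeed $\phi+\phi''>0$ for $r$ near or beyond $L/2$, and $\phi'/\phi$ is bounded below by a positive constant for the other values of $r$.

Set $Z=F-q$ and $w=U-\psi(Z)$. We claim that $w>0$ on the compact set
\[
\{0\le t\le t_{n+1},\ y\ge y_0,\ Z\ge0\}.
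\]
This holds where $Z=0$, since $U>0$ there. For small $c$ it holds at $y=y_0$, by \eqref{eq:bulk}. For small $c$ it also holds at $t=0$, since $F(0,y)\le y^2/2$ and $\rho(y)\ge|y|e^{-y_0^2/2}$ on $[y_0,0]$.

Before proving the claim we record a consequence of $w\ge0$. Define $R(Z)$ by $c\int_0^R\phi=Z$. Then
\begin{equation}\label{eq:R}
-\partial_yR(Z)=U/\psi(Z)\ge1\qquad\text{wherever }Z>0\text{ and }w\ge0 .
\end{equation}

Suppose that the claim fails, and let $(t,y)$ be an earliest point of failure. There $t>0$, $y>y_0$, $Z>0$ and $w=0$. Moreover $w(t,\cdot)\ge0$ on $\{y\ge y_0,\ Z>0\}$. The point is not on the reset curve, because $w_y$ jumps by $-N<0$ across it. By \eqref{eq:UF},
\[
0\ge w_t-w_{yy}-yw_y=\psi+\psi^2\psi''+\psi'\,\big(N\mathbf 1_{y>s(t)-L}+q'\big).
\]
If $y>s(t)-L$ or $\chi(t)=0$, the last parenthesis is at least $c_1$ by \eqref{eq:q}, which contradicts \eqref{eq:psi}. In the remaining case $y<s(t)-L$ and $Z(t,s(t)-L/4)>0$. Then \eqref{eq:R} gives $R(Z(t,y))\ge3L/4$. So $\psi'=\psi''=0$, and the right-hand side equals $c>0$, again a contradiction.

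The claim is proved. If $F(t,y)\ge m_*$ then $Z(t,y)>0$, and we conclude by integrating \eqref{eq:R} over $[y-\ell,y]\subset[y_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edge}]
Let $\nu'$ be the law in $\omega_{n+1}$. Property (S1) is assumed, and (S2) is part of Theorem \ref{th:train}. The conclusions of Propositions \ref{prop:upper} and \ref{prop:lower} are invariant under translations.

By Proposition \ref{prop:upper} and (S2), $\nu'([y,\infty))\le C(\delta+|y|)^2$ for $y\le0$. Hence
\[
\int\min(1,e^{y/\delta})\,\nu'(dy)=\frac1\delta\int_{-\infty}^0e^{y/\delta}\,\nu'([y,\infty))\,dy\le C\delta^2\le\kappa\fm .
\]

For the lower bound we work in the last cycle, in the frame of $\omega_n$, with $k=k_n$. Since $\delta\to0$, \eqref{eq:count} shows that a regular neuron spikes at most once. If it spikes in $[r_k,r_k+2d]$, then $Y_{r_k}\ge x_k-\eta/4$ by (R2). Thus
\[
\P(Y_{r_k}\ge x_k-\eta/4)\ge m_k-\fe\ge m_* .
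\]
Since $s(r_k)-x_k=O(\delta)$, Proposition \ref{prop:lower} gives $\P(Y_{r_k}\ge x_k-\eta/2)\ge c\eta^2/32$. These neurons are active. Those that are regular and do not spike are above $x_k-\eta$ at the end of the cycle. Therefore
\[
\nu'([-\eta,\infty))\ge c\,\xi^2\delta^2/32-C\tau\ge\delta^2/\kappa .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:rhythm}: shooting procedure}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:rhythm}]
Assumption \eqref{eq:window} says that $\Lambda\ge\Lambda_0$ and $\delta\le1/\Lambda_0$, so we are in scaling (I). Choose $A\ge1/\varepsilon$ such that
\[
\sqrt{2A}\,\big(\sqrt{1+\varepsilon^2/2}-1\big)\ge3 .
\]
Set $\Theta=2A$, and take $\xi$ small, in particular so that $3h\le\varepsilon^2\overline T/4$. Since $\tau\to0$,
\[
\varphi(T):=\frac a\delta=\sqrt{\frac{1-e^{-2T}}\tau}=\sqrt{2T/\tau}+o(1)\qquad\text{for }T\le\Theta\tau .
\]
So $\varphi$ increases by more than $2$ on $[T_n,T_n+\varepsilon^2\overline T/2]$. This interval therefore contains
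\[
I_n=\varphi^{-1}\big([k_n-\tfrac12,k_n+\tfrac12]\big)\subset[\tau,\Theta\tau]
\]
for some integer $k_n\ge1$.

\medskip\noindent\underline{Covering property.} Let $\omega$ be silent, with $T\in I_n$. By Theorem \ref{th:train}, every cut $x_k$ with $k<k_n$ is at least $\delta/2-C\eta\ge3\eta$, so that $M(r_k+2d)=o(m_*)$. Hence $k_*\ge k_n$, and $\mathcal P_{k_n}\omega$ is defined.

If $T=\max I_n$, then also $x_{k_n}\ge3\eta$, and \eqref{eq:Tprime} gives $T'=o(\tau)$. If $T=\min I_n$, then $x_{k_n}\le-3\eta$, so $m_{k_n}\ge\Pi/3-2m_*\ge\kappa\tau/4$. Thus
\begin{equation}\label{eq:cover}
T=\max I_n\ \Longrightarrow\ T'<\tau,\qquad T=\min I_n\ \Longrightarrow\ T'>\Theta\tau .
\end{equation}

\noindent\underline{Inductive step.} For $p\in J_0:=I_0$, let $\omega_0(p)=(\mu(e^p-1),\rho,0)$. Suppose that we have a compact interval $J_n\subset J_0$ with the following properties:
\begin{itemize}
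\item the states $\omega_0(p)$ and $\omega_{i+1}(p)=\mathcal P_{k_i}\omega_i(p)$, $i<n$, are silent and continuous in $p\in J_n$;
\item the parameter $T$ of $\omega_i(p)$ lies in $I_i$ for $i\le n$, and for $i=n$ it takes every value in $I_n$.
\end{itemize}
Then $\omega_{n+1}(p)=\mathcal P_{k_n}\omega_n(p)$ is continuous on $J_n$. By \eqref{eq:cover} and the intermediate value theorem, its parameter $T$ maps some compact interval $J_{n+1}\subset J_n$ onto $I_{n+1}$. By Theorem \ref{th:edge}, $\omega_{n+1}(p)$ is silent for $p\in J_{n+1}$. So the same properties hold at rank $n+1$.

\medskip\noindent\underline{Conclusion.} Take $p\in\bigcap_nJ_n$. The initial density of $V$ is $\rho(v-v_0)$ with $v_0=e^pV_F$. By part 4 of Theorem \ref{th:train}, the solution follows with tolerance $3h$ a rhythm whose $n$-th term lies in $I_n$. It therefore follows $(T_n)$ with tolerance $3h+(1+o(1))\varepsilon^2\overline T/2\le\varepsilon^2\overline T$.
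\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aper}]
Take $\varepsilon=1/10$. Let $T_n=\overline T$ when $n$ is a power of $2$, and $T_n=\overline T/4$ otherwise. Put
\begin{equation}\label{eq:obs}
S(t)=\frac g\mu\int_{t-7d}^tN(r)\,dr .
\end{equation}
Recall that $d=o(\overline T)$ and $\overline T\to0$. By \eqref{eq:rhythm}, $S>3\overline T/4$ at arbitrarily large times, while $S<\overline T/2$ on arbitrarily long intervals. An almost periodic function that exceeds $2\overline T/3$ somewhere exceeds $3\overline T/5$ in every sufficiently long interval. So $S$ is not asymptotic to such a function.
\end{proof}

\section{The burst map and periodic solutions}\label{sec:map}

We now work in scaling (II), where $\tau=\gamma^{-2}$ and $g/\mu=\beta L/\delta$. We take $\Theta=\max(1,\gamma^2\log(1+2\beta))$, and we use the coordinate $z=(e^T-1)/\beta$. Then $s_0=\mu\beta z$ and $a=\delta\gamma\sigma_\beta(z)$.

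\begin{proposition}\label{prop:map}
If $\omega$ is silent, then so is $\mathcal P_{k_*}\omega$, and its coordinate $z'$ satisfies
\begin{equation}\label{eq:zprime}
|z'-k_*+\gamma\sigma_\beta(z)|\le C\xi,\qquad 0<z'\le1+C\xi .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y^*=\sup_{t\le T+3h}|Y_t^0|$. We have $\E Y^*\le\sqrt\kappa+C=o(\delta)$ and $|D_t+\us(t)|\le Y^*$. Regular neurons spike only in $\W$. So \eqref{eq:count} and \eqref{eq:exc} give, at admissible times,
\begin{equation}\label{eq:mass}
(-\us(t))_+-o(\delta)\le LM(t)\le e^{4h}(-\us(t))_++o(\delta).
\end{equation}
Write $k=k_*$. Since $M(r_k+2d)\ge m_*$, and $m_*$ is a fixed multiple of $\delta$, we have $x_k<0$. Since $M(r_k)\le2m_*=O(\eta)$, we have $Lm_k=-x_k+O(\eta)$. By \eqref{eq:Tprime}, $z'=-x_k/\delta+O(\xi)$. Part 1 of Theorem \ref{th:train} now gives the upper bounds in \eqref{eq:zprime}, and in particular $T'\le\Theta\tau$.

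We next show that $m_k\ge m_*/2$. This is clear if $M(r_k)\le m_*/2$. Otherwise $\us(r_k)<0$ by \eqref{eq:mass}, so $x_k\le-\delta/2$ and $Lm_k\ge\delta/3$. By \eqref{eq:Tprime} it follows that $T'\ge h/4$, which proves (S1).

It remains to check (S3) for $Y'=Y_{t'}-x_k$. Every neuron is below $x_k$ at time $\hat r_k$, so $Y'\le7d|x_k|+2B^*$. If the neuron has not spiked, then $Y'\ge Y^0_{t'}\ge-e^{-t'}|Y_0|-B^*$. If it has, it was last reset to a level at least $x_k-L$, and since $x_k-L<0$ we get $Y'\ge-L-2B^*$. As $t'\ge h/8$ and $h$ is constant in this scaling,
\[
\E|Y'|\le e^{-h/8}\sqrt\kappa+C\le\sqrt\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:map}]
1. Choose $\xi$ small in terms of $\varepsilon$. The initial datum corresponds to a silent state with coordinate $z_0$, in which $\nu$ is the law of $V_0-v_0$. We iterate Proposition \ref{prop:map} and use part 4 of Theorem \ref{th:train}. Each cycle lasts at least $h/8$, so $t_n\to\infty$.

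\medskip\noindent 2. We use a fixed point form of the covering argument of \cite{MZ,Zg}. Let $k_n=z_{n+1}+\gamma\sigma_\beta(z_n)$, an integer. Choose $r>0$, independent of the orbit, such that $(1+\beta)r\le\varepsilon/2$ and
\[
\gamma|\sigma_\beta(z)-\sigma_\beta(z_n)|\le\varepsilon/2\qquad\text{for }z\in I_n:=[z_n-r,z_n+r].
\]
On $I_n$ we have $k_n-\gamma\sigma_\beta\in[\varepsilon/2,1-\varepsilon/2]$. For small $\xi$, \eqref{eq:zprime} therefore forces $k_*=k_n$ for every silent state with $z\in I_n$. Since $\gamma\sigma_\beta'\ge\gamma/\gamma^*>1$, it also gives
\begin{equation}\label{eq:cover2}
z=\min I_n\ \Longrightarrow\ z'>\max I_{n+1},\qquad z=\max I_n\ \Longrightarrow\ z'<\min I_{n+1}.
\end{equation}

Let $\mathcal K$ be the set of pairs $(\nu,M)$ that satisfy (S2) and (S3), where $\nu$ is a probability measure on $\R$ with density at most $C_0$, and $M$ is nondecreasing and $C_0$-Lipschitz on $[-d,0]$ with $M(0)=0$. We take $C_0\ge1$ from Proposition \ref{prop:wp}. The set $\mathcal K$ is nonempty, convex and compact.

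To $(z,\nu,M)\in I_n\times\mathcal K$ we associate the silent state obtained by setting $s_0=\mu\beta z$ and moving to the origin any mass that $\nu$ gives to $[s_0,\infty)$. This operation is continuous, because $\nu$ has no atom. Applying $\mathcal P_{k_n}$, we obtain a continuous map
\[
(f_n,\mathcal Q_n):I_n\times\mathcal K\to\R\times\mathcal K,
\]
whose first component is $z'$. The second component lies in $\mathcal K$ by Propositions \ref{prop:wp} and \ref{prop:map}.

Let $\pi_n$ be the projection of $\R$ onto $I_n$. On the convex compact set $\prod_{n\in\Z}(I_n\times\mathcal K)$, consider the continuous map
\[
(\zeta_n,w_n)_{n}\longmapsto\Big(\pi_n\big(\zeta_n+f_n(\zeta_n,w_n)-\zeta_{n+1}\big),\ \mathcal Q_{n-1}(\zeta_{n-1},w_{n-1})\Big)_{n}.
\]
It has a fixed point, by the Schauder--Tychonoff theorem. By \eqref{eq:cover2}, no $\zeta_n$ is an endpoint of $I_n$. Hence $(\zeta_{n+1},w_{n+1})=(f_n,\mathcal Q_n)(\zeta_n,w_n)$ for every $n$. Each $(\zeta_n,w_n)$ is then a true state, so no mass was moved.

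The cycles fit together into a solution defined for all $t\in\R$, which is classical by Proposition \ref{prop:wp}. It follows the required rhythm with tolerance $3h+\beta r\le\varepsilon$. If the orbit has period $j$, the same argument with $n\in\Z/j\Z$ gives a time-periodic solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:map}]
1. The intervals of monotonicity of $\Psi$ in $[0,1]$ have length at most $\gamma^*/\gamma\le1/10$. So the closures $E_0\ni\frac14$ and $E_1\ni\frac34$ of two of them lie in $[0.15,0.35]$ and $[0.65,0.85]$. The corresponding branches extend to maps onto $[0,1]$ whose inverses are contractions. Hence every sequence in $\{0,1\}^\Z$ is the itinerary of a unique orbit in $E_0\cup E_1$, which is periodic if the sequence is.

Apply Theorem \ref{th:map}, with $\varepsilon$ small, to the periodic repetition of one symbol $1$ followed by $j$ symbols $0$. The function $S$ of \eqref{eq:obs} exceeds $\beta/2$ at the bursts of type $1$. It stays below $\beta/2$ on an interval whose length tends to infinity with $j$. The minimal periods therefore tend to infinity.

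\medskip\noindent 2. Outside a countable set of $z_0$, the orbit never meets $0$, so it avoids the discontinuities of $\Psi$. Let $\varepsilon\to0$ in part 1 of Theorem \ref{th:map}. By induction, $z_n\to\Psi^n(z_0)$ for each $n$. The limiting times $t_n$ tend to infinity, because $\Psi(0^+)=1$. The vague convergence then follows from \eqref{eq:rhythm}.

For the last assertion we use the theorem of Lasota and Yorke \cite{LY}, in the form due to Rychlik \cite{Ry}. It applies to piecewise monotone $C^1$ interval maps for which $1/|\Psi'|$ has bounded variation and supremum less than $1$. Such a map has finitely many ergodic absolutely continuous invariant probability measures, and the Ces\`aro means of the images of Lebesgue measure converge in $L^1$ to a combination of them. Here $1/|\Psi'|$ is monotone and at most $\gamma^*/\gamma<1$. The set of points that are generic for none of these measures is invariant, and it is null for each of them by Birkhoff's theorem. By the convergence just quoted, it has Lebesgue measure zero.
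\end{proof}

\section{Conclusion}

Delayed inhibition is enough to make the mean-field dynamics of identical noisy neurons chaotic. The delay discretizes the erosion of the tail of the voltage distribution, and this produces a folding map where the large-delay limit of \cite{CCR2,RS} produces a monotone one. The long-time behavior of \eqref{eq:main} therefore cannot be classified by stationary and periodic states alone.

Our proofs need a strong drive above threshold. They leave open whether the picture of \cite{CCR1} is correct when $0<V_R<V_F$, which is the setting of \cite{RS} and of the simulations in \cite{CCR1}. They also leave open the limit $d\to\infty$ with the other parameters fixed. The constant $\Lambda_0$ that they give is very large, and it would be useful to locate numerically the value of $V_F^2d$ at which chaos first appears.

Finally, part 1 of Theorem \ref{th:map} shows that a whole class of solutions follows pseudo-orbits of $\Psi$ forever. Even when $\Psi$ is expanding, this does not exclude stable periodic orbits at a given finite $\Lambda$. Constructing a strange attractor at finite $\Lambda$ would require estimates on the derivatives of the return map.

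\end{document}
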